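\documentclass[12pt,paper=a4]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,amsthm,enumitem}
\usepackage{hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\KOMAoptions{headings=small,numbers=enddot}
\setkomafont{disposition}{\normalcolor\bfseries}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\compl}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\erz}{\langle}{\rangle}
\newcommand{\Jac}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
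\DeclareMathOperator{\C}{\mathbf{C}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{hypo}[prop]{Basic Setup}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\title{The character of the Weil representation\\ of an arbitrary finite abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Let $V$ be a finite abelian group with a non-degenerate alternating form.
For $V$ of odd order, F.~Ladisch (2023) found a closed formula for the
character of the Weil representation. We remove the restriction on the order.
When $\abs{V}$ is even, the Weil representation lives on a double cover of a
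symplectic group, and we express its character by the rank and the discriminant
modulo~$4$ of Wall's bilinear form. The formula gives the traces of all
Clifford operators and needs no Lagrangian subgroup. We also determine exactly
for which $V$ the double cover can be avoided.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Results}

Let $V$ be a finite abelian group with a symplectic (non-degenerate and
alternating) form $\omega\colon V\times V\to\rats/\ints$.
We write $\lambda(t)=\exp(2\pi\ii t)$, we let maps act on the right, and $Y[m]$
denotes the subgroup of an abelian group $Y$ killed by $m$.
When $\abs V$ is odd, the Weil representation is built from the form
$\omega/2$, and its character was computed by F.~Ladisch~\cite{La}.
This paper treats all finite abelian groups.

In general, $\omega$ has to be halved on a larger group. A \emph{halving} of
$(V,\omega)$ is a finite abelian group $D$ without direct summands of
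order~$2$, with a symplectic form $\theta$ such that
\[ (D/D[2],\,2\theta)=(V,\omega). \]
Every $V$ has a halving: write $V$ as an orthogonal sum of hyperbolic planes
$(\ints/m\ints)^2$ with $m$ a prime power, and replace each even $m$ by $2m$.
For $\abs V$ odd, $D=V$ and $\theta=\omega/2$.
The \emph{symplectic algebra} $\cA=\cA(D)$ is generated over $\compl$ by
elements $b_v$ ($v\in D$) subject to
\[ b_vb_w=\lambda(\theta(v,w))\,b_{v+w},\qquad b_t=1\quad(t\in D[2]). \]
It is a full matrix algebra of degree $n=\sqrt{\abs V}$, and the $b_v$ are the
operators of the Schr\"odinger representation of $(V,\omega)$.
A unit $u\in\cA^*$ \emph{lies over} $g\in\Sp(D)$ if $u^{-1}b_vu=b_{vg}$ for
all~$v$. Such a $u$ exists and is unique up to a scalar, and this defines the
projective Weil representation. Nothing is lost in passing from $V$ to $D$,
since every Clifford operator has the form $ub_w$
(Corollary~\ref{c:clifford}).

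The new case is that of a $2$-group $V$. We then normalize the representation
by the usual quadratic phase operators. Let $m\geq4$ be a power of $2$ and
$x\in D[m]$. Let $\tau_m(x)$ be the transvection $v\mapsto v-sx$, where
$\theta(v,x)=s/m+\ints$. We have $b_x^{m/2}=1$, and we let $R_m(x)$ act as
$\lambda(-j^2/m)$ on the eigenspace of $b_x$ for the eigenvalue
$\lambda(2j/m)$. Define
\[ T_m(x)=(\tau_m(x),R_m(x)),\qquad
   \Mp(D)=\erz{\,T_m(x)\mid\text{all }m,x\,}\leq\Sp(D)\times\cA^*. \]
The \emph{Weil representation} $W$ is the projection $\Mp(D)\to\cA^*$.
We begin with a special case of our formula.

\begin{introthm}\label{ti:cover}
Let $V\neq0$ be a $2$-group. The projection $\Mp(D)\to\Sp(D)$ is surjective
with kernel $\{(1,\pm1)\}$. If $\tilde g$ is a preimage of $g$ and $1-g$ is
invertible, then
\[ (\tr W(\tilde g))^2=(-1)^{\ell+(\Delta-1)/2}, \]
where $2\ell$ is the rank of $V$ and $\Delta$ is the determinant of $1-g$ on
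$D/4D$.
\end{introthm}

The two preimages of $g$ have opposite traces, so both square roots occur.

For general $g\in\Sp(D)$, we use Wall's form on $X=D(1-g)$,
\[ B_g(v(1-g),y)=\theta(v,y)\qquad(v\in D,\ y\in X). \]
Write $X=\erz{x_1}\oplus\dots\oplus\erz{x_r}$ with all $x_i\ne0$.
Set $c_i=2$ if $x_i$ has order~$2$, and $c_i=1$ otherwise.
Choose $v_i\in D$ with $c_iv_i=x_i$, and rational numbers $a_{ij}$ with
\begin{equation}\label{eq:matrix}
 c_ic_j\,a_{ij}\equiv B_g(x_i,x_j),\qquad
 a_{ij}-a_{ji}\equiv\theta(v_i,v_j)\pmod\ints .
\end{equation}
This is always possible. (If no $x_i$ has order $2$, then $(a_{ij})$ is just
a Gram matrix of $B_g$.) The determinant of $(a_{ij})$ is an odd integer $d$
divided by a power of~$2$. Call $s\in\ints^r$ \emph{admissible} if
$4(\sum_ja_{ij}s_j-a_{ii})\in\ints$ for all $i$ with $c_i=2$.
Our main result is proved in Section~\ref{sec:values}.

\begin{introthm}\label{ti:main}
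Let $V\neq0$ be a $2$-group and $g\in\Sp(D)$. The two preimages
$\tilde g\in\Mp(D)$ of $g$ correspond to the two solutions $\zeta$ of
\[ \zeta^2=\ii^{\,1-r-d} \]
in such a way that the following hold.
\begin{enumerate}
\item If $B_g(x,x)=0$ for all $x\in X[2]$, then
 \[ \tr W(\tilde g)=\zeta\sqrt{\abs{\C_V(g)}}. \]
 Otherwise $\tr W(\tilde g)=0$.
\item If $w=\sum_is_iv_i$ with $s$ admissible, then
 \[ \tr\big(W(\tilde g)b_w^{-1}\big)
    =\zeta\sqrt{\abs{\C_V(g)}}\;\lambda\Big(\sum_{i,j}a_{ij}s_is_j\Big). \]
 If $w$ is not congruent modulo $D[2]$ to such an element, this trace is $0$.
\end{enumerate}
\end{introthm}

Part~(b) lists all coefficients of $W(\tilde g)$ in a basis of $\cA$.

An arbitrary $V$ is the sum of its $2$-part $V_2$ and its odd part $V_o$, and
$D=D_2\oplus V_o$. We set $\Mp(D)=\Mp(D_2)\times\Sp(V_o)$, and we let $W$ be
the tensor product of the representation above with the canonical Weil
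representation of $\Sp(V_o)$ from \cite[\S4]{La}. For a symmetric form $q$ on
a finite abelian group $Y$, put
\[ \gamma(q)=\frac1{\nu(Y)}\sum_{y\in Y}\lambda(q(y,y)),\qquad
   \nu(Y)=\sqrt{\abs Y\,\abs{Y[2]}}. \]

\begin{introthm}\label{ti:all}
Let $V$ be arbitrary, and let $\tilde g\in\Mp(D)$ be a preimage of
$g=(g_2,g_o)$. Let $\zeta$ belong to the first component of $\tilde g$ as in
Theorem~\ref{ti:main}, with $\zeta=1$ if $V_2=0$. Choose a non-degenerate
symmetric form $q$ on $V_o(1-g_o)$, and define the automorphism $\phi$ of this
group by $q(x,y)=B_{g_o}(x\phi,y)$. If $B_g(x,x)=0$ for all $x\in D(1-g)$ with
$2x=0$, then
\[ \tr W(\tilde g)=\zeta\,\sqrt{\abs{\C_V(g)}}\;\sign(\phi)\,\gamma(-q), \]
where $\sign(\phi)$ is the sign of $\phi$ as a permutation.
Otherwise the trace is $0$.
\end{introthm}

The case $V_2=0$ is the main theorem of Ladisch \cite[Theorem~11.2]{La}, which
we quote.

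It remains to ask whether a different choice of scalars would make the double
cover unnecessary. A \emph{linearization} of $\Gamma\leq\Sp(D)$ is a
homomorphism $\rho\colon\Gamma\to\cA^*$ such that $\rho(g)$ lies over $g$ for
all~$g$. In Section~\ref{sec:lin} we prove:

\begin{introthm}\label{ti:lin}
Let $V_2\cong\bigoplus_{i=1}^{\ell}(\ints/2^{k_i}\ints)^2$ with
$1\leq k_1\leq\dots\leq k_\ell$, and set $k_0=0$. Then $\Sp(D)$ has a
linearization if and only if
\[ k_i-k_{i-1}\geq2\qquad\text{for } i=1,\dots,\ell. \]
\end{introthm}

So the least degree of a cover of $\Sp(D)$ that carries the Weil
representation is known for every $V$. Where linearizations exist, they are
twists of $W$ by linear characters. Our proof constructs one, but we write its
character in closed form only when all $k_i$ are even
(Remark~\ref{r:honest}).

\subsection{Background}

The representations go back to A.~Weil~\cite{Weil}. The absolute value of the
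character was studied by R.~Howe~\cite{Howe}, I.~M.~Isaacs~\cite{Isaacs} and,
for all finite abelian groups, A.~Prasad~\cite{Prasad}. Closed formulas that
include the phase are due to S.~Gurevich and R.~Hadani~\cite{GH07} and
T.~Thomas~\cite{Th08,Th13} for finite fields of odd order, and to
Ladisch~\cite{La} for groups of odd order. Thomas also treats local fields of
characteristic not~$2$. He describes the metaplectic group by means of the
rank and discriminant of Wall's form, and Theorem~\ref{ti:main} follows that
model.

For even order, the projective Clifford group is an extension of $\Sp(V)$ by
$V$. It splits only if $4\nmid\sqrt{\abs V}$ (C.~Galindo~\cite{Ga1}), so
$\Sp(V)$ itself has to be replaced by another group. Passing from
$\ints/m\ints$ to $\ints/2m\ints$ is a familiar device, see for instance
D.~M.~Appleby~\cite{Appleby}. For vector spaces over finite fields of
characteristic~$2$, Gurevich and Hadani~\cite{GH12} constructed the
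representation on a double cover of a symplectic group over Witt vectors of
length~$2$, and on a fourfold cover of their affine symplectic group.
The existence of some double cover is also to be expected from Weil's $2$-adic
theory, and we do not claim it as the novelty here. L.~Funar and
W.~Pitsch~\cite{FP} proved that there is no linearization for
$V=(\ints/m\ints)^{2\ell}$ with $m$ even and $\ell\geq3$.
F.~Str\"omberg~\cite{Str} computed matrix coefficients of the Weil
representations of $\Mp_2(\ints)$ attached to finite quadratic modules.
Galindo~\cite{Ga2} described the ordinary characters of the projective
Clifford group, which do not include the Weil character. We know of no earlier
formula like Theorem~\ref{ti:main}, even for elementary abelian $V$, and of no
earlier form of the criterion in Theorem~\ref{ti:lin}.

The symplectic algebra and the operators built from Wall's form are due to
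H.~N.~Ward~\cite{Ward}, and we use them as developed in~\cite{La}.
Section~\ref{sec:pres} extends the parametrization and factorization of
isometries by G.~E.~Wall~\cite{Wall} (see also \cite[\S10]{La}) to forms on
groups that need not embed in $D$. This reduces the character formula to a
statement about the identity element, Proposition~\ref{p:key}. The idempotent
in Lemma~\ref{l:idem} was suggested by the paramodular form of weight $1/2$
and level $4$ in the work of V.~Gritsenko and V.~Nikulin~\cite{GN}.

\section{Preliminaries and notation}\label{sec:prelim}

\begin{hypo}\label{setup}
Unless stated otherwise, $V\neq0$ is a $2$-group with halving $(D,\theta)$.
We fix an orthogonal decomposition $D=D_1\oplus\dots\oplus D_\ell$, where
\[ D_i=\erz{e_i}\oplus\erz{f_i}\cong(\ints/2^{k_i+1}\ints)^2,\qquad
   \theta(e_i,f_i)=2^{-k_i-1},\qquad 1\leq k_1\leq\dots\leq k_\ell. \]
All forms are bilinear with values in $\rats/\ints$.
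\end{hypo}

If a finite abelian group $Y$ has no direct summand of order $2$, then
$Y[2]\leq2Y$. Hence every form on $Y$ vanishes on $Y[2]\times Y[2]$. We use
this without further comment.

\begin{lemma}\label{l:algebra}
The $b_v$, with $v$ in a transversal of $D[2]$, form a basis of $\cA$. We have
\[ b_w^{-1}b_vb_w=\lambda(2\theta(v,w))\,b_v. \]
The algebra $\cA$ is a matrix algebra of degree $n$, and $\tr b_v=0$ for
$v\notin D[2]$.
\end{lemma}
\begin{proof}
The conjugation formula holds in the twisted group algebra of $D$ with factor
set $\lambda\circ\theta$. There the $b_t$ with $t\in D[2]$ form a central
subgroup isomorphic to $D[2]$. This gives the basis, and it shows that $\cA$
is a twisted group algebra of $V$, hence semisimple. As $\omega$ is
non-degenerate, the conjugation formula shows that the center is $\compl$, and
it gives the claim on traces.
\end{proof}

The rule $b_v^*=b_{-v}$ defines an antilinear involution of $\cA$. We call $u$
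\emph{unitary} if $u^*u=1$.

\begin{lemma}[Wall]\label{l:wall}
The form $B_g$ is well-defined and non-degenerate on $X=D(1-g)$, and
$B_g(x,y)-B_g(y,x)=\theta(x,y)$.
\end{lemma}
\begin{proof}
For $x=v(1-g)$ and $y=w(1-g)$, the equation $\theta(vg,wg)=\theta(v,w)$ reads
$\theta(x,y)=\theta(v,y)-\theta(w,x)$. So $\theta(v,y)$ depends only on $x$ and
$y$, and the identity holds. If $B_g(X,y)=0$, then $\theta(D,y)=0$ and $y=0$.
\end{proof}

Let $B$ be a form, not necessarily symmetric, on a $2$-group $Y$ with basis
$y_1,\dots,y_r$ of orders $n_1,\dots,n_r$. Choose $a_{ij}\in\rats$
representing $B(y_i,y_j)$, and set
\[ d(B)=\abs Y\det(a_{ij})=\det(n_ia_{ij}). \]

\begin{lemma}\label{l:disc}\leavevmode
\begin{enumerate}
\item $d(B)$ is an integer. It is odd if and only if $B$ is non-degenerate.
\item Let $N\in\{4,8\}$ and suppose that all $n_i\geq N$. Then $d(B)$ modulo
 $N$ is independent of all choices. If $B'(x,y)=B(x\phi,y)$ for an
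 endomorphism $\phi$, then $d(B')\equiv\det(\phi)\,d(B)\pmod N$, where the
 determinant is taken on the free $\ints/N\ints$-module $Y/NY$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $(n_ia_{ij})$ is integral. Modulo $2$, it is the matrix of the
pairing $Y[2]\times Y/2Y\to\frac12\ints/\ints$ induced by $B$. This gives~(a).
Its $i$th row is determined modulo $n_i$. A change of basis is given by an
integer matrix $P$ of odd determinant, and $P(a_{ij})P^{t}$ represents $B$ in
the new basis. Odd squares are $1$ modulo $8$, so the first claim in (b)
follows. If $\Phi$ is an integer matrix for $\phi$, then $\Phi\,(a_{ij})$
represents $B'$.
\end{proof}

If $B$ is non-degenerate and $Y$ has no summand of order $2$, we may thus
define
\[ \eps(B)=\ii^{\,r+d(B)-1}=\ii^{\,r}(-1)^{(d(B)-1)/2}. \]

\section{Presentations of a symplectic automorphism}\label{sec:pres}

\begin{defi}
A \textbf{presentation} $\cY=(Y,B,\xi)$ consists of a finite abelian $2$-group
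$Y$ without direct summands of order $2$, a non-degenerate form $B$ on $Y$, and
a homomorphism $\xi\colon Y\to D$, such that
\[ B(x,y)-B(y,x)=\theta(x\xi,y\xi)\qquad(x,y\in Y). \]
Define $\alpha\colon D\to Y$ by $B(v\alpha,y)=\theta(v,y\xi)$. We say that
$\cY$ \textbf{presents} $g=1-\alpha\xi$. Finally, set
\[ p_y=\lambda(B(y,y))\,b_{y\xi},\qquad
   U(\cY)=\frac1{\nu(Y)}\sum_{y\in Y}p_y. \]
\end{defi}

The definitions give at once
\begin{equation}\label{eq:p}
 p_xp_y=\lambda(-2B(y,x))\,p_{x+y},\qquad p_y^*=p_y^{-1},\qquad
 p_t=1\quad(t\in Y[2]).
\end{equation}

\begin{lemma}\label{l:U}
If $\cY$ presents $g$, then $g\in\Sp(D)$, and $U=U(\cY)$ is unitary and lies
over~$g$.
\end{lemma}
\begin{proof}
We have
\[ \theta(vg,wg)=\theta(v,w)-B(v\alpha,w\alpha)+B(w\alpha,v\alpha)
   +\theta(v\alpha\xi,w\alpha\xi)=\theta(v,w). \]
By \eqref{eq:p}, $p_y^{-1}p_{y+z}=\lambda(2B(z,y))p_z$, and so
\[ U^*U=\frac1{\nu(Y)^2}\sum_{z}p_z\sum_y\lambda(2B(z,y))
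       =\frac{\abs Y}{\nu(Y)^2}\sum_{z\in Y[2]}p_z=1. \]
For $v\in D$ we have
$b_vb_{-vg}=\lambda(\theta(v,v\alpha\xi))b_{v\alpha\xi}=p_{v\alpha}$. Hence
\[ b_v\,p_y\,b_{-vg}=\lambda(2B(v\alpha,y))\,p_y\,p_{v\alpha}=p_{y+v\alpha}. \]
Summing over $y$ gives $b_vU=Ub_{vg}$.
\end{proof}

The \textbf{product} $\cY_1*\cY_2$ of two presentations has group
$Y_1\oplus Y_2$, map $(y_1+y_2)\xi=y_1\xi_1+y_2\xi_2$, and form
\[ B(x_1+x_2,\,y_1+y_2)=B_1(x_1,y_1)+B_2(x_2,y_2)+\theta(x_1\xi_1,y_2\xi_2). \]
It is again a presentation, and the product is associative. Conversely, a
presentation with $Y=Y_1\oplus Y_2$ and $B(Y_2,Y_1)=0$ is the product of its
restrictions to $Y_1$ and $Y_2$.

\begin{lemma}\label{l:prod}
If $\cY_i$ presents $g_i$, then $\cY=\cY_1*\cY_2$ presents $g_1g_2$, and
\[ U(\cY)=U(\cY_1)U(\cY_2),\qquad d(B)=d(B_1)d(B_2),\qquad
   \eps(B)=\eps(B_1)\eps(B_2). \]
\end{lemma}
\begin{proof}
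We have $v\alpha=v\alpha_1+vg_1\alpha_2$, because the right side pairs with
$y_1+y_2$ to give
\[ \theta(v,y_1\xi_1)+\theta(vg_1,y_2\xi_2)+\theta(v(1-g_1),y_2\xi_2)
   =\theta(v,(y_1+y_2)\xi). \]
Thus $\alpha\xi=(1-g_1)+g_1(1-g_2)=1-g_1g_2$. Moreover,
$p_{y_1+y_2}=p_{y_1}p_{y_2}$, and $B$ is represented by a block triangular
matrix.
\end{proof}

A presentation is \emph{cyclic} if its group is cyclic.

\begin{lemma}\label{l:split}
For every presentation $\cY$ there is a product $\cZ$ of cyclic presentations
with $\xi=0$ such that $\cY*\cZ$ is isomorphic to a product of cyclic
presentations. All cyclic groups that occur can be taken isomorphic to direct
summands of $Y$.
\end{lemma}
\begin{proof}
We use induction on $\abs Y$. Let $m$ be the exponent of $Y\neq0$. If some
$B(y,y)$ has order $m$, then $Y=\erz y\oplus\{x\mid B(x,y)=0\}$. So $\cY$ is
the product of a cyclic presentation and a smaller one.

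Otherwise, choose $y,y'$ with $B(y',y)=1/m$. Multiply $\cY$ by the presentation
on a group $\erz z$ of order $m$ with $B(z,z)=1/m$ and $z\xi=0$. Then
$B(y+z,y+z)$ has order~$m$, and we split off $\erz{y+z}$ as before. The
complement contains $y'-z$, and $B(y'-z,y'-z)$ has order $m$. So we can split
off $\erz{y'-z}$ as well. The remaining group $Y'$ satisfies
$Y\cong\ints/m\ints\oplus Y'$, and induction applies.
\end{proof}

\section{Quadratic Gauss sums}\label{sec:gauss}

For odd $a$ and $m=2^k\geq4$, Gauss's evaluation \cite[\S1.5]{BEW} is
\begin{equation}\label{eq:gauss}
 \sum_{j\bmod m}\lambda(aj^2/m)=(1+\ii^a)\Jac2a^{k}\sqrt m,\qquad
 \Jac2a=(-1)^{(a^2-1)/8}.
\end{equation}
The next lemma is a classical consequence.

\begin{lemma}\label{l:gauss}
Let $S$ be a non-degenerate symmetric form on a $2$-group $Y$ without summands
of order $2$.
\begin{enumerate}
\item $\gamma(S)^2=\eps(S)$.
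\item If $Y$ has no summand of order $4$ either, and $\bar S$ is the form
 induced by $2S$ on $Y/Y[2]$, then $\gamma(\bar S)=\Jac2{d(S)}\gamma(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For cyclic $Y$, both claims follow from \eqref{eq:gauss}, and all terms are
non-zero. All terms are multiplicative under orthogonal sums. The triple
$(Y,S,0)$ is a presentation, and products of presentations with $\xi=0$ are
orthogonal sums. Now apply Lemma~\ref{l:split}.
\end{proof}

\begin{example}\label{ex:cyclic}
Let $\cY$ be cyclic, with generator $y$ of order $m$, $B(y,y)=a/m$ and
$y\xi=x$. Let $aa'\equiv1\pmod m$. Then $\cY$ presents $\tau_m(x)^{a'}$. Where
$b_x$ acts as $\lambda(2j/m)$, the operator $U(\cY)$ acts as
\[ \frac1{\sqrt{2m}}\sum_{k\bmod m}\lambda\big((ak^2+2jk)/m\big)
   =\gamma(B)\,\lambda(-a'j^2/m). \]
Thus $U(\cY)=\gamma(B)R_m(x)^{a'}$.
\end{example}

The following is the main step of the paper. Fix a form $\beta$ on $D$ with
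\[ \beta(v,w)-\beta(w,v)=\theta(v,w). \]
For example, let $\beta(e_i,f_i)=\theta(e_i,f_i)$, and let $\beta$ vanish on all
other pairs of basis elements.

\begin{prop}\label{p:key}
Suppose that $\cY$ presents the identity. Then
$S(x,y)=B(x,y)-\beta(x\xi,y\xi)$ is symmetric and non-degenerate, and
\[ U(\cY)=\gamma(S)\cdot1,\qquad d(S)\equiv d(B)\pmod4. \]
In particular, $U(\cY)^2=\eps(B)$. If neither $Y$ nor $D$ has a summand of
order $4$, the congruence holds modulo~$8$.
\end{prop}
\begin{proof}
Symmetry is clear. Define the endomorphism $\kappa$ of $D$ by
$\beta(v,w)=\theta(v\kappa,w)$. Then
\[ S(x,y)=B(x(1-\xi\kappa\alpha),y). \]
Let $N=4$, or $N=8$ under the last hypothesis. Both $Y/NY$ and $D/ND$ are free
over $\ints/N\ints$. By Sylvester's determinant identity and $\alpha\xi=0$,
\[ \det\nolimits_{Y/NY}(1-\xi\kappa\cdot\alpha)
  =\det\nolimits_{D/ND}(1-\alpha\cdot\xi\kappa)=1. \]
By Lemma~\ref{l:disc}, $d(S)\equiv d(B)\pmod N$, and $S$ is non-degenerate.

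On the twisted group algebra of $D$, define a linear form by
$\mu(b_v)=\lambda(-\beta(v,v))$. For $t\in D[2]$ we have
\[ \theta(v,t)-\beta(v+t,v+t)=-\beta(v,v)-2\beta(t,v)-\beta(t,t)=-\beta(v,v). \]
So $\mu(b_vb_t)=\mu(b_v)$, and $\mu$ is a linear form on $\cA$ with $\mu(1)=1$.
By Lemma~\ref{l:U}, $U(\cY)$ is central, hence a scalar. This scalar is
$\mu(U(\cY))=\gamma(S)$. Finally, $\gamma(S)^2=\eps(S)=\eps(B)$ by
Lemma~\ref{l:gauss}.
\end{proof}

\section{Proofs of the character formulas}\label{sec:values}

Let $g\in\Sp(D)$, and let $X$, $x_i$, $c_i$ be as in the introduction. The
$v_i$ exist because $D[2]\leq2D$. To solve \eqref{eq:matrix}, choose $a_{ij}$
for $i\leq j$ by the first congruence and $a_{ji}$ by the second. By
Lemma~\ref{l:wall}, $a_{ji}$ then satisfies the first congruence too.

Fix any solution. Let $Y=\erz{y_1}\oplus\dots\oplus\erz{y_r}$, where $y_i$ has
the same order as $x_i$ if $c_i=1$, and order $8$ if $c_i=2$. Set
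\[ B(y_i,y_j)=a_{ij}+\ints,\qquad y_i\xi=v_i. \]
The form is well-defined, since $a_{ij}\in\frac14\ints$ if $c_ic_j=2$ and
$a_{ij}\in\frac18\ints$ if $c_ic_j=4$. By Lemmas~\ref{l:wall}
and~\ref{l:disc},
\[ d(B)=\abs Y\det(a_{ij})=\abs X\det(c_ic_ja_{ij}) \]
is odd. So $\cY_g=(Y,B,\xi)$ is a presentation, $d(B)=d$, and
$\eps(B)^{-1}=\ii^{\,1-r-d}$.

\begin{prop}\label{p:coeff}
$\cY_g$ presents $g$. The formulas in Theorem~\ref{ti:main}\textup{(a),(b)} hold
with $U(\cY_g)$ in place of $W(\tilde g)$ and $1$ in place of $\zeta$.
If $B_g(x,x)=0$ on $X[2]$, then
\begin{equation}\label{eq:ward}
 U(\cY_g)=\frac1{\nu(X)}\sum_{x\in X}\lambda(B_g(x,x))\,b_x.
\end{equation}
\end{prop}
\begin{proof}
Set
\[ Y_0=\erz{c_1y_1,\dots,c_ry_r},\qquad Z=\erz{\,2y_i\mid c_i=2\,},\qquad
   K=2Z=Z[2]. \]
Then $\xi$ maps $Y_0$ onto $X$ with kernel $K$, and $B(y,y')=B_g(y\xi,y'\xi)$
on $Y_0$. As $\abs{Y_0}\abs K=\abs Y$, the subgroup $Y_0$ is both the left and
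the right annihilator of $K$.

For $v\in D$ we have $B(v\alpha,K)=\theta(v,K\xi)=0$, so $v\alpha\in Y_0$. For
$y\in Y_0$ it follows that
\[ B_g(v\alpha\xi,y\xi)=\theta(v,y\xi)=B_g(v(1-g),y\xi). \]
Hence $\alpha\xi=1-g$.

Since $Z\xi\leq X[2]$, the form $B$ is symmetric on $Z$ with values in
$\frac12\ints/\ints$. So $z\mapsto B(z,z)$ is additive on $Z$, and it vanishes
on $K=Z[2]$. Therefore $2z\mapsto B(z,z)$ is a well-defined homomorphism on
$K$, and
\[ Y_1=\{y\in Y\mid B(2z,y)=B(z,z)\text{ for all }z\in Z\} \]
is a coset of $Y_0$. Testing on the generators $2y_i$ of $Z$ shows that
$\sum s_iy_i\in Y_1$ if and only if $s$ is admissible. By \eqref{eq:p},
\[ p_{y+z}=\lambda\big(2B(z,y)+B(z,z)\big)\,p_y\qquad(y\in Y,\ z\in Z). \]
So the sum of the $p_y$ over a coset of $Z$ outside $Y_1$ is zero. On $Y_1$,
the element $p_y$ depends only on the coset of $y$ modulo
\[ L=Z+Y[2]=\{y\in Y_0\mid y\xi\in D[2]\}. \]
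We have $\abs L=\abs K\abs{X[2]}$ and $\nu(Y)=\abs K\nu(X)$, and
$V(1-g)\cong X/X[2]$. Thus
\[ U(\cY_g)=\frac1{\sqrt{\abs{V(1-g)}}}\sum_{y\in Y_1/L}
            \lambda(B(y,y))\,b_{y\xi}. \]
The elements $y\xi$ in this sum are distinct modulo $D[2]$. Part~(b) now
follows from Lemma~\ref{l:algebra} and $n^2=\abs{V(1-g)}\,\abs{\C_V(g)}$.

If $B_g(x,x)=0$ on $X[2]$, then $Y_1=Y_0$. This gives \eqref{eq:ward} and the
first case of~(a). Otherwise, there is $x=v(1-g)\in X[2]$ with
$B_g(x,x)=\frac12$. Then $b_vb_{-vg}=\lambda(B_g(x,x))b_x=-1$, so
$b_{vg}=-b_v$. Hence $b_v^{-1}ub_v=-u$ for every $u$ lying over $g$, and
$\tr u=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ti:cover} and~\ref{ti:main}]
Let $M$ be the set of all pairs $(g,\zeta U(\cY))$, where $\cY=(Y,B,\xi)$
presents $g$ and $\zeta^2\eps(B)=1$. It is closed under multiplication by
Lemma~\ref{l:prod}. By Proposition~\ref{p:key}, its elements with $g=1$ are
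$(1,\pm1)$, and both occur for $Y=0$. Every element of $M$ has a power of this
form, so $M$ is a group. By Proposition~\ref{p:coeff}, it is a double cover of
$\Sp(D)$, and the preimages of $g$ are the two pairs $(g,\zeta U(\cY_g))$ with
$\zeta^2=\ii^{\,1-r-d}$. So Theorem~\ref{ti:main} holds for $M$.

We show that $M=\Mp(D)$. By Example~\ref{ex:cyclic} and Lemma~\ref{l:gauss},
every $T_m(x)$ lies in $M$. By Lemma~\ref{l:split} and Example~\ref{ex:cyclic},
the $\tau_m(x)$ generate $\Sp(D)$. It remains to see that $(1,-1)\in\Mp(D)$.

Let $e=e_i$, $f=f_i$ and $m=2^{k_i+1}$ for any $i$. The product
$\tau_m(e)\tau_m(f)$ sends $e\mapsto e-f$ and $f\mapsto e$. So its cube $z$ is
$-1$ on $D_i$ and $1$ on the other summands. We have $D(1-z)=2D_i$, with basis
$2e,2f$, and $B_z(x,x)=0$ for all $x$. We may take $a_{11}=a_{22}=0$ and
$a_{12}=-a_{21}$, with $a_{12}=2/m$ if $m\geq8$, and $a_{12}=1/8$ if $m=4$
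(where $v_1=e$, $v_2=f$). In both cases $r=2$ and $d=1$, so $\zeta^2=-1$. By
\eqref{eq:ward}, the unitary element $U(\cY_z)$ is self-adjoint, so its square
is $1$. Thus both preimages of $z$ in $M$ have square $(1,-1)$, and
\begin{equation}\label{eq:six}
 \big(T_m(e)T_m(f)\big)^6=(1,-1).
\end{equation}

Finally, let $1-g$ be invertible. Then $X=D$, $r=2\ell$, and
$B_g(x,y)=\theta(x(1-g)^{-1},y)$. As $d(\theta)=1$ in the basis $e_i,f_i$,
Lemma~\ref{l:disc} gives $d\equiv\Delta\pmod4$. This yields the formula in
Theorem~\ref{ti:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:all}]
We have $\cA(D)=\cA(D_2)\otimes\cA(V_o)$, so the trace is a product. The first
factor is given by Theorem~\ref{ti:main}. By \cite[Theorem~11.2]{La}, the
second is $\sqrt{\abs{\C_{V_o}(g_o)}}\,\sign(\phi)\gamma(-q)$. (The forms
called $B_g$ and $q$ there are twice ours.)
\end{proof}

\section{Linearizations}\label{sec:lin}

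In this section we prove Theorem~\ref{ti:lin}. The group $\Sp(V_o)$ has a
linearization \cite[\S4]{La}, and an element lying over $(g_2,1)$ belongs to
$\cA(D_2)$. So we may keep Basic Setup~\ref{setup}.

\begin{proof}[Proof of Theorem~\ref{ti:lin}, necessity]
Let $\rho$ be a linearization of $\Sp(D)$. Then $\chi(g,u)=u\rho(g)^{-1}$ is a
linear character of $\Mp(D)$ with $\chi(1,-1)=-1$. Conjugation by $(g,u)$ sends
$T_m(x)$ to $T_m(xg)$, so $\chi(T_m(x))$ depends only on $m$ and the orbit of
$x$. Let $e=e_i$, $f=f_i$ and $m=2^{k_i+1}$. As $e$ and $f$ are in one orbit,
\eqref{eq:six} gives $\chi(T_m(e))^{12}=-1$. In particular,
\begin{equation}\label{eq:four}
 \chi(T_m(e))^4\neq1.
\end{equation}
Since $T_4(x)^4=1$, this excludes $k_i=1$.

Suppose that $k_{i+1}-k_i\leq1$. Write $e'=e_{i+1}$, $f'=f_{i+1}$ and
$m'=2^{k_{i+1}+1}=cm$, where $c\in\{1,2\}$. The maps $e'\mapsto e'\pm e$,
$f\mapsto f\mp cf'$, fixing the other basis elements, are symplectic. So $e'$
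and $e'\pm e$ are in one orbit. We claim that
\[ T_{m'}(e'+e)\,T_{m'}(e'-e)=T_{m'}(e')^2\,T_m(e)^{2c}. \]
If $\theta(v,e)=s/m$ and $\theta(v,e')=s'/m'$, then both first components send
$v$ to $v-2s'e'-2cse$. On a common eigenspace of $b_e$ and $b_{e'}$ with
eigenvalues $\lambda(2j/m)$ and $\lambda(2j'/m')$, the second components agree
because
\[ \frac{(j'+cj)^2+(j'-cj)^2}{m'}=\frac{2j'^2}{m'}+\frac{2cj^2}{m}. \]
Applying $\chi$ gives $\chi(T_m(e))^{2c}=1$, which contradicts \eqref{eq:four}.
\end{proof}

The converse needs two lemmas. If $k_1\geq2$, then $(V,\omega)$ is itself a
halving of $(V/V[2],2\omega)$. So it has a symplectic algebra $\cA(V)$, on
which $\Sp(D)$ acts through $\Sp(V)$.

\begin{lemma}\label{l:halve}
Let $k_1\geq2$. If $\Gamma\leq\Sp(D)$ has a linearization, then there is also a
homomorphism $\bar\rho\colon\Gamma\to\cA(V)^*$ such that $\bar\rho(g)$ lies over
the image $\bar g\in\Sp(V)$ of $g$.
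\end{lemma}
\begin{proof}
Consider only presentations $\cY$ whose group has no summand of order $4$.
Every $g\in\Sp(D)$ has one. Indeed, $g$ is a product of transvections
$\tau_m(x)$, and for $m=4$ we can write $x=2v$ and $\tau_4(x)=\tau_{16}(v)$.

If $\cY$ presents $g$, then $\bar\cY=(Y/Y[2],2B,\bar\xi)$, with $\bar\xi$
induced by $\xi$, is a presentation of $\bar g$ with respect to $(V,\omega)$.
This construction respects products. Hence the triples
\[ \Big(g,\ \zeta U(\cY),\ \zeta\Jac2{d(B)}U(\bar\cY)\Big),
   \qquad\zeta\in\compl^*, \]
are closed under multiplication. Let $g=1$. We apply Proposition~\ref{p:key} to
$\cY$ with $\beta$, and to $\bar\cY$ with $2\beta$. This gives
$U(\cY)=\gamma(S)$, $U(\bar\cY)=\gamma(\bar S)$ and $d(S)\equiv d(B)\pmod8$. By
Lemma~\ref{l:gauss}(b), the last two entries of the triple are the same scalar.

Every triple has a power with $g=1$, so the triples form a group. In this group
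the first two entries determine the third. We obtain a homomorphism
$(g,u)\mapsto\bar u$, defined for all $u$ lying over $g$, with $\bar u$ lying
over $\bar g$. Compose it with $g\mapsto(g,\rho(g))$.
\end{proof}

Still assuming $k_1\geq2$, let $I$ and $J$ be the sets of indices $i$ for which
$k_i$ is even and odd, respectively. Put
\[ E_i=2^{\lfloor k_i/2\rfloor}D_i,\qquad E_I=\bigoplus_{i\in I}E_i,\qquad
   E_J=\bigoplus_{j\in J}E_j,\qquad E=E_I\oplus E_J, \]
and $F=E_I\oplus2E_J$. For $x\in F$, let $Q(x)$ be the number of $i\in I$ for
which the $i$th component of $x$ is not in $2E_i$.

\begin{lemma}\label{l:idem}
The element
\[ \Pi=\frac1{\abs F}\sum_{x\in F}(-1)^{Q(x)}b_x \]
is an idempotent of rank $2^{\abs J}$, and $\Pi b_x=(-1)^{Q(x)}\Pi$ for
$x\in F$. If $J$ is empty, then the group of all $g\in\Sp(D)$ preserving $F$ and
$Q$ has a linearization $\rho$ with $\Pi\rho(g)=\Pi$.
\end{lemma}
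\begin{proof}
The form $\theta$ vanishes on $2E_J$. For $i\in I$, it induces the symplectic
form on $E_i/2E_i\cong(\ints/2\ints)^2$, and the indicator function of the
non-zero elements is a quadratic form polarizing to it. So
$x\mapsto(-1)^{Q(x)}b_x$ is a homomorphism on $F$, and $\Pi$ is an idempotent
with the stated property. As $D[2]\leq2E$, we get $\tr\Pi=n\abs{D[2]}/\abs F$.
The $i$th summand of $F/D[2]$ has order $2^{k_i}$ for $i\in I$ and $2^{k_i-1}$
for $i\in J$. Thus $\tr\Pi=2^{\abs J}$.

If $g$ preserves $F$ and $Q$, then every $u$ lying over $g$ commutes with $\Pi$.
When $\Pi$ has rank $1$, exactly one such $u$ satisfies $\Pi u=\Pi$, and this
choice is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:lin}, sufficiency]
Assume $k_i-k_{i-1}\geq2$ for all $i$, and let $g\in\Sp(D)$. For $k_i<k_j$, any
homomorphism $D_i\to D_j$ has its image in $2^{k_j-k_i}D_j$. So for $i\neq j$,
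the component $D_i\to D_j$ of $g$ maps $E_i$ into $2^sE_j$, where
\[ s=\begin{cases}
 \lfloor k_i/2\rfloor-\lfloor k_j/2\rfloor&\text{if }k_i>k_j,\\
 \lceil k_j/2\rceil-\lceil k_i/2\rceil&\text{if }k_i<k_j.
 \end{cases} \]
We always have $s\geq1$. If $i\in I$ and $j\in J$, then $\abs{k_i-k_j}\geq3$ and
$s\geq2$. Hence
\begin{equation}\label{eq:blocks}
 E_ig\leq E_i+2E\quad\text{for all }i,\qquad E_Ig\leq E_I+4E_J.
\end{equation}
In particular, $g$ stabilizes $E$ and each summand $E_i/2E_i$ of $E/2E$. So it
preserves $F$ and~$Q$. If $J$ is empty, Lemma~\ref{l:idem} finishes the proof.

Let $J$ be non-empty. Since $k_j\geq3$ for $j\in J$, the group $D'=E_J/8E_J$ is
free over $\ints/8\ints$. For $x\in E_J$ write
\begin{equation}\label{eq:sigma}
 xg=x\sigma_g+y,\qquad x\sigma_g\in E_J,\quad y\in2E_I.
\end{equation}
By \eqref{eq:blocks}, $2E_Ih\leq E_I+8E_J$ for all $h\in\Sp(D)$. Therefore
$g\mapsto\sigma_g$ defines an action of $\Sp(D)$ on $D'$.

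On $2D\geq E$ we have the invariant form $\theta'(2v,2w)=2\theta(v,w)$, and
$2\theta'=\theta$ there. On the standard basis of $E_i$, it takes the value
$\frac14$ for $i\in I$ and $\frac18$ for $i\in J$. So $\theta'$ vanishes on
$2E_I$ and induces a symplectic form on $D'$. By \eqref{eq:sigma}, $\sigma_g$
preserves this form.

The group $(D',\theta')$ satisfies Basic Setup~\ref{setup} with all $k$'s equal
to $2$. By \eqref{eq:blocks}, each $\sigma_g$ stabilizes the summands of
$D'/2D'$, and hence those of $2D'/4D'$. So the last assertion of
Lemma~\ref{l:idem} applies to $D'$, and the group of all $\sigma_g$ has a
linearization in $\cA(D')$. By Lemma~\ref{l:halve}, there is a homomorphism
\[ \bar\rho\colon\Sp(D)\to\cA(V')^*,\qquad V'=(E_J/4E_J,\ \theta), \]
such that $\bar\rho(g)$ lies over the map induced by $\sigma_g$.

For $x\in E_J$, the element $b_x$ commutes with $\Pi$, because
$2\theta(E_J,F)=0$. The product $\Pi b_x$ depends only on $x$ modulo $4E_J$, and
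it equals $\Pi$ for $x\in2E_J$. So $b_{x+4E_J}\mapsto\Pi b_x$ defines a unital
homomorphism $\cA(V')\to\Pi\cA\Pi$. Both are matrix algebras of degree
$2^{\abs J}$, so we may identify them.

Let $u$ lie over $g$. Then $u$ commutes with $\Pi$, and by \eqref{eq:sigma},
\[ u^{-1}\,\Pi b_x\,u=\Pi b_{xg}=\Pi b_{x\sigma_g}\qquad(x\in E_J). \]
So $\Pi u$ is a non-zero multiple of $\bar\rho(g)$. There is thus a unique
$\rho(g)$ lying over $g$ with $\Pi\rho(g)=\bar\rho(g)$. By uniqueness, $\rho$ is
a homomorphism.
\end{proof}

\section{Corollaries and examples}\label{sec:cor}

A \emph{Clifford operator} is a unit of $\cA$ that normalizes the group of all
non-zero multiples of the $b_v$. By the next result, Theorem~\ref{ti:main}(b)
gives the traces of all of them. As $D=V$ for odd order, the result holds for
arbitrary $V$ too.

\begin{cor}\label{c:clifford}
The map $\Sp(D)\to\Sp(V)$ is surjective. Every Clifford operator is a scalar
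multiple of $W(\tilde g)b_w$ for some $\tilde g\in\Mp(D)$ and $w\in D$.
\end{cor}
\begin{proof}
Let $h\in\Sp(V)$, and let $B_h$ be its Wall form with respect to $\omega$.
Choose $v_i\in D$ whose images $\bar v_i$ form a basis of $V(1-h)$, of orders
$m_i$. As in Section~\ref{sec:values}, there are $a_{ij}\in\rats$ with
$2a_{ij}\equiv B_h(\bar v_i,\bar v_j)$ and $a_{ij}-a_{ji}\equiv\theta(v_i,v_j)$
modulo $\ints$. They define a form $B$ on $Y=\bigoplus\ints/2m_i\ints$, and
$d(B)=\abs{V(1-h)}\det(2a_{ij})$ is odd. With $y_i\xi=v_i$ we get a presentation
of some $g\in\Sp(D)$. Multiplying $B(v\alpha,y)=\theta(v,y\xi)$ by $2$ shows
that $v\alpha\xi$ maps to $\bar v(1-h)$. So $g$ induces $h$.

A Clifford operator $u$ induces some $h\in\Sp(V)$. With $g$ as above,
conjugation by $W(\tilde g)^{-1}u$ multiplies the $b_v$ by the values of a
character of $V$. By Lemma~\ref{l:algebra}, some $b_w$ has the same effect.
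\end{proof}

Theorem~\ref{ti:main} can be put in the shape of Ladisch's formula, with a
determinant modulo~$4$ in place of the sign of a permutation.

\begin{cor}
Suppose that $X=D(1-g)$ has no summand of order $2$. Let $q$ be a non-degenerate
symmetric form on $X$, and write $q(x,y)=B_g(x\phi,y)$. Then
\[ (\tr W(\tilde g))^2=\abs{\C_V(g)}\,(-1)^{(\det\phi-1)/2}\,\gamma(-q)^2, \]
where the determinant is taken on $X/4X$.
\end{cor}
\begin{proof}
Here $B_g$ vanishes on $X[2]$ and $\zeta^2=\eps(B_g)^{-1}$. By
Lemmas~\ref{l:disc} and~\ref{l:gauss},
$\gamma(-q)^2=\eps(q)^{-1}=(-1)^{(\det\phi-1)/2}\eps(B_g)^{-1}$.
\end{proof}

The fourth roots of unity found in \cite{GH12} for vector spaces arise exactly
from the summands of order~$2$.

\begin{cor}
The scalars in $W(\Mp(D))$ are $\pm1,\pm\ii$ if $V$ has a direct summand of
order~$2$, and $\pm1$ otherwise.
\end{cor}
\begin{proof}
Let $W(\tilde g)$ be a scalar. Then $X\leq D[2]$. As the trace is non-zero,
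$B_g(x,x)=0$ on $X$ and $W(\tilde g)=\zeta$. The integer matrix $(8a_{ij})$ has
even diagonal and odd determinant $d$, and it is symmetric modulo~$2$. So $r$ is
even and $\zeta^4=1$. If $k_1\geq2$, then all $v_i$ lie in $D[4]\leq2D$, so
$2\theta(v_i,v_j)=0$ and the matrix is symmetric modulo $4$. Over
$\ints/4\ints$ it is then congruent to a sum of $2\times2$ blocks of determinant
$-1$. Thus $d\equiv(-1)^{r/2}\pmod4$ and $\zeta^2=1$. If $k_1=1$, the element $z$
used for \eqref{eq:six}, with $i=1$, gives $W(\tilde z)=\pm\ii$.
\end{proof}

\begin{remark}\label{r:honest}
Suppose that the condition of Theorem~\ref{ti:lin} holds and that all $k_i$ are
even. Let $\rho$ be the linearization from Lemma~\ref{l:idem}. If $B_g(x,x)=0$
on $X[2]$, then
\[ \tr\rho(g)=\frac{\sqrt{\abs{\C_V(g)}}}{\nu(X)}
   \sum_{x\in X\cap F}(-1)^{Q(x)}\lambda(-B_g(x,x)). \]
Indeed, $U(\cY_g)=c\rho(g)$ with $c=\tr(\Pi U(\cY_g))$ and $\abs c=1$. We
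evaluate $c$ by \eqref{eq:ward}, using that $\tr(\Pi b_x)$ is $(-1)^{Q(x)}$ for
$x\in F$ and $0$ otherwise.
\end{remark}

\begin{example}
Let $V=(\ints/2^k\ints)^{2\ell}$, so that
$\Sp(D)=\Sp(2\ell,\ints/2^{k+1}\ints)$. By Theorem~\ref{ti:lin}, there is a
linearization exactly when $\ell=1$ and $k\geq2$. Among groups of rank $4$,
there is one for $(\ints/4\ints\oplus\ints/16\ints)^2$ and for
$(\ints/4\ints\oplus\ints/32\ints)^2$, but none for
$(\ints/4\ints\oplus\ints/8\ints)^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Appleby} D.~M.~Appleby, \emph{Symmetric informationally
complete--positive operator valued measures and the extended Clifford group},
J.~Math.\ Phys.\ 46 (2005), 052107.

\bibitem{BEW} B.~C.~Berndt, R.~J.~Evans and K.~S.~Williams, \emph{Gauss and
Jacobi Sums}, Wiley, 1998.

\bibitem{FP} L.~Funar and W.~Pitsch, \emph{The Schur multiplier of finite
symplectic groups}, arXiv:1103.1855.

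\bibitem{Ga1} C.~Galindo, \emph{Splitting of Clifford groups associated to
finite abelian groups}, arXiv:2603.24743.

\bibitem{Ga2} C.~Galindo, \emph{Representation theory of projective Clifford
groups via isocategoricality}, arXiv:2606.21751.

\bibitem{GN} V.~A.~Gritsenko and V.~V.~Nikulin, \emph{Automorphic forms and
Lorentzian Kac--Moody algebras.~II}, Internat.\ J.~Math.\ 9 (1998), 201--275.

\bibitem{GH07} S.~Gurevich and R.~Hadani, \emph{The geometric Weil
representation}, Selecta Math.\ 13 (2007), 465--481.

\bibitem{GH12} S.~Gurevich and R.~Hadani, \emph{The Weil representation in
characteristic two}, Adv.\ Math.\ 230 (2012), 894--926.

\bibitem{Howe} R.~E.~Howe, \emph{On the character of Weil's representation},
Trans.\ Amer.\ Math.\ Soc.\ 177 (1973), 287--298.

\bibitem{Isaacs} I.~M.~Isaacs, \emph{Characters of solvable and symplectic
groups}, Amer.\ J.~Math.\ 95 (1973), 594--635.

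\bibitem{La} F.~Ladisch, \emph{The character of the Weil representation of a
finite abelian group of odd order}, arXiv:2303.09676.

\bibitem{Prasad} A.~Prasad, \emph{On character values and decomposition of the
Weil representation associated to a finite abelian group}, arXiv:0903.1486.

\bibitem{Str} F.~Str\"omberg, \emph{Weil representations associated with finite
quadratic modules}, Math.\ Z.\ 275 (2013), 509--527.

\bibitem{Th08} T.~Thomas, \emph{The character of the Weil representation},
J.~London Math.\ Soc.\ (2) 77 (2008), 221--239.

\bibitem{Th13} T.~Thomas, \emph{Weil representation and transfer factor},
Algebra Number Theory 7 (2013), 1535--1570.

\bibitem{Wall} G.~E.~Wall, \emph{On the conjugacy classes in the unitary,
symplectic and orthogonal groups}, J.~Austral.\ Math.\ Soc.\ 3 (1963), 1--62.

\bibitem{Ward} H.~N.~Ward, \emph{Representations of symplectic groups},
J.~Algebra 20 (1972), 182--195.

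\bibitem{Weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires},
Acta Math.\ 111 (1964), 143--211.

\end{thebibliography}

\end{document}
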